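\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Conf}{\mathrm{Conf}}

\begin{document}
\title{The Dyson Brownian minor process off space-like paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler, Nordenstam and van Moerbeke showed that the eigenvalues of the principal minors of a Hermitian Ornstein--Uhlenbeck process are determinantal along space-like paths. We treat arbitrary levels and times.

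The process is determinantal on a finite set of levels and times if and only if that set lies on a monotone path. In particular the motion of two consecutive minors is not determinantal, as those authors expected. On any set, monotone or not, we express the $k$-point correlation function as an integral whose dimension is bounded in terms of $k$.

We also prove that the whole process has a bulk scaling limit. It is a time-dependent bead process, given by the zeros of explicit random entire functions, and it too is determinantal exactly on monotone paths.
\end{abstract}
\maketitle

\section{Introduction}

Dyson~\cite{Dy} proposed to study a Hermitian matrix whose entries perform independent Ornstein--Uhlenbeck processes. In equilibrium this is the centred Gaussian process of Hermitian matrices $H(t)=(H_{ij}(t))_{i,j\ge1}$, $t\in\R$, with
\[
\E\, H_{ij}(t)H_{kl}(s)=\delta_{il}\delta_{jk}\,e^{-|t-s|}.
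\]
Let $H^{(n)}(t)$ be its upper left $n\times n$ corner. The \emph{Dyson Brownian minor process} has a particle at $(n,t,x)$ whenever $x$ is an eigenvalue of $H^{(n)}(t)$. We call a pair $a=(n_a,t_a)$ a \emph{slice}, and write
\[
H_a=H^{(n_a)}(t_a),\qquad q_{ab}=e^{-|t_a-t_b|},\qquad m_{ab}=\min(n_a,n_b).
\]
Each finite set $S$ of slices gives a point process on $S\times\R$. We say that the process is \emph{determinantal on $S$} if there is a measurable $K:(S\times\R)^2\to\C$ such that the correlation functions are $\rho_k(p_1,\dots,p_k)=\det[K(p_i,p_j)]$ almost everywhere. No symmetry or regularity is asked of $K$.

The process is determinantal on a fixed level~\cite{EM} and at a fixed time~\cite{JN,OR}. The main theorem of Adler, Nordenstam and van Moerbeke~\cite[Theorem~1.1]{ANM}, found independently by Ferrari and Frings~\cite{FF}, joins these two facts. It gives a kernel whenever $S$ is \emph{space-like}, that is, can be listed so that
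\[
t_1\le t_2\le\dots\le t_k\qquad\text{and}\qquad n_1\ge n_2\ge\dots\ge n_k .
\]
(The matrix in~\cite{ANM} is $H/\sqrt2$.) Off such paths there are limit theorems, by Borodin~\cite{Bor} for the global fluctuations and by Sodin~\cite{So} at the edge. We know of no earlier formula for the correlation functions there, and of no bulk limit. The introduction of~\cite{ANM2} asks whether the motion of two interlacing spectra is determinantal, and predicts that it is not.

Our first result gives the exact range of the determinantal property. Call $S$ \emph{monotone} if $S$ or its image under $t\mapsto-t$ is space-like.

\begin{theorem}\label{thm:class}
For a finite set $S$ of slices the following are equivalent.
\begin{enumerate}
\item $S$ is monotone.
\item The Dyson Brownian minor process is determinantal on $S$.
\item Some kernel on $S\times\R$ gives the correct $\rho_1$, $\rho_2$ and $\rho_3$.
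\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is just~\cite{ANM} together with the reversibility of $H$. The new part is (3)$\Rightarrow$(1), proved in Section~\ref{sec:kernel}. The set $S=\{n,n+1\}\times\{s,t\}$ is not monotone when $s\ne t$, so the prediction of~\cite{ANM2} holds for every $n$.

There is nevertheless an exact formula with no condition on the slices. Take any $k$ slices, repetitions allowed, and number them so that $n_1\ge\dots\ge n_k$. The times may come in any order. Put $n_{k+1}=0$ and $d_j=n_j-n_{j+1}$. We need the following auxiliary matrices. A $j\times j$ matrix is padded with zeros to size $k\times k$ where necessary.
\begin{itemize}
\item $V$ is a centred Gaussian Hermitian $k\times k$ matrix with $\E V_{ab}V_{b'a'}=q_{ab}\delta_{aa'}\delta_{bb'}$. For $y\in\R^k$, $Y_j$ is the upper left $j\times j$ corner of $\diag(y)+\ii V$.
\item $\Sigma_1,\dots,\Sigma_k$ are standard complex Wishart matrices, independent of each other and of $V$, where $\Sigma_j$ has size $j\times j$ and $d_j$ degrees of freedom. With $\Delta$ the diagonal part of $\sum_j\Sigma_j$, put $Q_j=\Delta^{-1/2}\Sigma_j\Delta^{-1/2}$ and $Q=\sum_jQ_j$.
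\item For $u\in\C^k$, $U$ is the diagonal $k^2\times k^2$ matrix whose entry at the index $(a,b)$ is $q_{ab}u_b$.
\end{itemize}
Define
\begin{equation}\label{eq:F}
\mathcal F(y,u)=\E\bigg[e^{\frac12\sum_{a,b}q_{ab}|Q_{ab}|^2u_au_b}\prod_{j=1}^k(\det Y_j)^{d_j}\,
\det\Big(\1-U\sum_{j=1}^kY_j^{-1}\otimes Q_j\Big)\bigg].
\end{equation}
We shall see that the product of the determinants is a polynomial in $y$, $u$, $V$ and the $Q_j$.

\begin{theorem}\label{thm:formula}
For arbitrary levels and times, the correlation function at the distinct points $(n_a,t_a,x_a)$, $a=1,\dots,k$, is
\begin{equation}\label{eq:rho}
\rho_k=\int_{(\ii\R)^k}\frac{\partial^k\mathcal F}{\partial y_1\cdots\partial y_k}(x,u)\,
\prod_{a=1}^k\frac{u_a^{n_a-1}e^{-u_ax_a}}{(n_a-1)!}\,\frac{du_a}{2\pi\ii}.
\end{equation}
The integral converges absolutely if the times are distinct. If some times coincide, it is a Fourier transform in the sense of distributions in $x$.
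\end{theorem}

The number of integrations is bounded in terms of $k$ alone. For $k=1$ one recovers the Christoffel--Darboux formula for the density. The proof, in Section~\ref{sec:formula}, adapts the duality between the size of the matrices and the number of characteristic polynomials, as used for one GUE matrix by Br\'ezin and Hikami~\cite{BH} and by Fyodorov and Strahov~\cite{FS}.

We turn to the bulk. Fix $\alpha\in(-1,1)$ and put $\kappa=\sqrt{1-\alpha^2}$. For $n\in\Z$ and $t\in\R$ let
\[
\Xi^N(n,t)=\big\{\sqrt N\lambda-2\alpha N:\ \lambda\text{ is an eigenvalue of }H^{(N+n)}(t/2N)\big\}.
\]
This is an element of the space $\Conf$ of locally finite configurations on $\R$, which carries the vague topology. In this scaling \cite[Theorem~1.3]{ANM} gives the limit of the kernel, an extension of Boutillier's bead kernel~\cite{Bou}. It is pointed out there that this neither proves convergence of the process nor constructs a limit. We do both.

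Let $\dots<x_0<0<x_1<\cdots$ be the determinantal process with kernel $\frac{\sin\kappa(x-y)}{\pi(x-y)}$. Following~\cite{CNN,CHNNR}, put
\[
\zeta(z)=e^{\alpha z}\lim_{r\to\infty}\prod_{|x_j|\le r}\Big(1-\frac z{x_j}\Big).
\]
Independently, take a Hermitian Brownian motion $(W_{ij}(t))_{i,j\in\Z}$ with $\E|W_{ij}(t)|^2=t$ and independent standard complex Gaussians $(G_{jl})_{j\in\Z,\,l\ge1}$. Form
\[
M(t)=\begin{pmatrix}-W(t)&G\\-G^*&0\end{pmatrix}.
\]
For finite sets $I\subset\Z$ and $L\subset\{1,2,\dots\}$, let $\mathcal D_{I,L}(t)$ be the Wick ordered principal minor of $M(t)$ on $I\sqcup L$. This means that the minor is expanded over permutations, and that the factor $M_{pq}M_{qp}$ of each $2$-cycle is replaced by $M_{pq}M_{qp}-\E M_{pq}M_{qp}$. For $n\ge0$ and $t\ge0$ set
\begin{equation}\label{eq:series}
\zeta_n(z,t)=\sum_{I}\ \sum_{L\subset\{1,\dots,n\}}\mathcal D_{I,L}(t)\;
\partial_z^{\,n-|L|}\,e^{-t\partial_z^2/2}\,\frac{\zeta(z)}{\prod_{j\in I}(z-x_j)} .
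\end{equation}
Here $e^{-t\partial_z^2/2}f(z)$ is the average of $f(z+\ii s\sqrt t)$ over a standard Gaussian $s$.

\begin{theorem}\label{thm:bulk}
As $N\to\infty$, $\Xi^N$ converges in law in $C(\R,\Conf)^{\Z}$ to a process $\Xi$, and all correlation measures converge. The law of $\Xi$ is invariant under time shifts and under $(n,x)\mapsto(n+1,x+\alpha)$.

Given $\zeta$, the series~\eqref{eq:series} converges in mean square, locally uniformly in $z$. For $n\ge0$ and $t\ge0$, the configurations $\Xi(-n,t)$ have the same finite-dimensional distributions as the zero sets of the entire functions $z\mapsto\zeta_n(z+\alpha t,t)$.
\end{theorem}

Passing to the limit does not enlarge the range of the determinantal property.

\begin{theorem}\label{thm:bulkclass}
Theorem~\ref{thm:class} also holds for $\Xi$, with $S$ a finite subset of $\Z\times\R$.
\end{theorem}

At a fixed time the bulk limit is the bead process~\cite{ANM}. Najnudel and Vir\'ag~\cite{NV} construct it from the sine process and independent weights, and Huang~\cite{Hu} proves its universality. The border $G$ above plays the part of their weights. On a single level, entire functions were used to control infinite Dyson dynamics by Katori and Tanemura~\cite{KT} and recently by Assiotis and Li~\cite{AL}. Bead dynamics are also the subject of the recent preprint~\cite{CGT}. Our concern is the limit of the matrix model, and we have not compared the two constructions.

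The paper is arranged as follows. Section~\ref{sec:points} shows that pairs of slices leave almost no freedom in the choice of a kernel. Section~\ref{sec:defs} recalls the kernel of~\cite{ANM} and checks that this applies to it. Theorems~\ref{thm:class}--\ref{thm:bulkclass} are then proved in Sections~\ref{sec:kernel}--\ref{sec:bead}, one in each.

Two questions are not settled here. We have no closed formula for the correlation functions of $\Xi$ off monotone sets. We also do not treat Warren's process, the second model of~\cite{ANM}, since our arguments use the matrices and their reversibility.

\section{Point processes}\label{sec:points}

Identities between functions in this section hold almost everywhere. If a kernel $K$ gives $\rho_1,\rho_2,\rho_3$, then these functions determine $K(p,q)K(q,p)$ and
\[
T(p,q,r)=K(p,q)K(q,r)K(r,p)+K(p,r)K(r,q)K(q,p).
\]
Write $K_{ab}(x,y)=K((a,x),(b,y))$, and $T_{abc}(x,y,z)$ likewise. Let $X_a(f)$ be the sum of $f$ over the particles on the slice $a$. For distinct $a,b,c$ the joint cumulant is
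\begin{equation}\label{eq:cum}
\Cum\big(X_a(f),X_b(g),X_c(h)\big)=\iiint f(x)g(y)h(z)\,T_{abc}(x,y,z)\,dx\,dy\,dz .
\end{equation}

Conjugating or transposing a kernel does not change its determinants. Converse statements are studied in~\cite{Lo,St,Ma}. We need one for measurable kernels, and prove it directly.

Call a pair of functions $(A,B)$ on $\R^2$ \emph{rigid} if $AB\ne0$ almost everywhere and the ratio $R=B/A$ has the following properties.
\begin{itemize}
\item[(R1)] $R$ is not constant on any set of positive measure.
\item[(R2)] If $E\subset\R$ has positive measure, then $R$ is not a product $R_1(x)R_2(y)$ on $\R\times E$, nor on $E\times\R$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
Let $A\not\equiv0$ be entire. The pair $(A,B)$ is rigid in each of these cases.
\begin{enumerate}
\item $B$ is entire and $B/A$ is not a product on $\R^2$.
\item $B=B_\pm$ on $\{\pm(x-y)>0\}$, where $B_+\ne B_-$ are entire and neither is a constant multiple of $A$.
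\end{enumerate}
\end{lemma}

\begin{proof}
An entire function that vanishes on a real set of positive measure is zero. This gives $AB\ne0$ and (R1) in both cases. In the first case it also gives (R2), when applied to $R(x,y)R(x',y')=R(x,y')R(x',y)$ with denominators cleared.

In the second case suppose that $R$ is a product on $\R\times E$. For almost all $y\ne y'$ in $E$ we have $B(x,y)A(x,y')=cB(x,y')A(x,y)$, with $c$ independent of $x$. The right side is analytic near $x=y$. Hence $(B_+-B_-)(x,y)A(x,y')=0$ for all $x$, which is false for almost all $y,y'$. The set $E\times\R$ is handled in the same way.
\end{proof}

For the rest of this section we assume the following.
\begin{itemize}
\item[(H)] On any two distinct slices $a,b$ the process is determinantal with kernel
\[
\begin{pmatrix}P_a&-B_{ab}\\A_{ba}&P_b\end{pmatrix}.
\]
Each $P_a$ is symmetric and almost everywhere non-zero. Moreover $A_{ba}(y,x)=A_{ab}(x,y)$, $B_{ba}(y,x)=B_{ab}(x,y)$, and $(A_{ab},B_{ab})$ is rigid.
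\end{itemize}

\begin{proposition}\label{prop:rigid}
Assume \textup{(H)}, and let $K$ give $\rho_1,\rho_2,\rho_3$ on $S$. After a conjugation of $K$, every pair of slices in $S$ can be given an orientation $a\to b$ such that
\[
K_{ab}=-\theta_{ab}B_{ab},\qquad K_{ba}=\theta_{ab}^{-1}A_{ba}
\]
for some constant $\theta_{ab}\in\C\setminus\{0\}$.
\end{proposition}

\begin{proof}
Consider first one slice, and put $\Pi=P_a(x,y)P_a(y,z)P_a(z,x)$. The two terms of $T_{aaa}$ have sum $2\Pi$ and product $\Pi^2$, so both equal $\Pi$. Thus $k=K_{aa}/P_a$ satisfies $k(x,y)k(y,z)k(z,x)=1$ and $k(x,z)k(z,x)=1$. Fixing a typical $z$ gives $k(x,y)=k(x,z)/k(y,z)$. We may therefore conjugate $K$ so that $K_{aa}=P_a$ for all $a$.

Now fix $a\ne b$ and write $A=A_{ab}$, $B=B_{ab}$. Since $K_{ab}(x,y)K_{ba}(y,x)=-AB$, there is a non-vanishing function $\phi(x,y)$ with $K_{ab}(x,y)=-\phi B$ and $K_{ba}(y,x)=A/\phi$. Put $\psi=R\phi$. We must show that $\phi$ or $\psi$ is constant, as these are the cases $a\to b$ and $b\to a$.

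Let a prime denote evaluation at $(x',y)$. Comparing $T_{aab}(x,x',y)$ for the two kernels gives $R\phi/\phi'+R'\phi'/\phi=R+R'$, that is,
\[
(\phi-\phi')(\psi-\psi')=0 .
\]
So for almost every $y$, any two points in the essential range of $x\mapsto(\phi,\psi)$ share a coordinate. Such a set lies on a horizontal or a vertical line. Hence $\R$ splits into a set $Y_1$ of $y$ for which $\phi(\cdot,y)$ is constant and a set $Y_2$ of $y$ for which $\psi(\cdot,y)$ is constant. In the same way $T_{abb}$ splits $\R$ into $X_1$, where $\phi(x,\cdot)$ is constant, and $X_2$, where $\psi(x,\cdot)$ is constant.

Suppose all four sets have positive measure. Then $\phi$ is constant on $X_1\times Y_1$, hence on $X_1\times\R$. Also $\psi$ is constant on $X_2\times Y_2$, hence on $\R\times Y_2$. So $R$ is constant on $X_1\times Y_2$, against (R1).

One of the sets is therefore null. Say it is $X_2$; the other three cases are alike. Then $\phi$ depends only on $x$, so $R=\psi/\phi$ is a product on $\R\times Y_2$. By (R2) the set $Y_2$ is null. Thus $\phi$ also depends only on $y$, and is constant.
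\end{proof}

Three slices can be named so that they are either \emph{transitive}, $a\to b\to c$ and $a\to c$, or \emph{cyclic}, $a\to b\to c\to a$. For some constant $\theta\ne0$ we then have, respectively,
\begin{align}
T_{abc}&=\theta\,B_{ab}B_{bc}A_{ac}-\theta^{-1}A_{ab}A_{bc}B_{ac},\label{eq:trans}\\
T_{abc}&=\theta^{-1}A_{ab}A_{bc}A_{ac}-\theta\,B_{ab}B_{bc}B_{ac}.\label{eq:cyc}
\end{align}
The products are pointwise, with arguments $(x,y)$, $(y,z)$ and $(x,z)$. Say that $b$ is \emph{between} $a$ and $c$ if $t_b$ lies in the closed interval with endpoints $t_a,t_c$ and $n_b$ lies in the one with endpoints $n_a,n_c$.

\begin{lemma}\label{lem:reduce}
Assume \textup{(H)}. Suppose that, for any three distinct slices whose times are not all equal, \eqref{eq:cyc} is impossible and \eqref{eq:trans} forces $b$ to be between $a$ and $c$. Then every finite set $S$ on which some kernel gives $\rho_1,\rho_2,\rho_3$ is monotone.
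\end{lemma}

\begin{proof}
A set that is not monotone contains a pair with $(n_a-n_b)(t_a-t_b)>0$ and a pair for which this product is negative. Let $S'$ be the union of these two pairs. It is not monotone, and no three of its slices have the same time. The orientation of $S'$ has no cyclic triple, so it is a linear order. In this order the middle one of any three slices is between the other two. Hence the times and the levels both form monotone sequences, a contradiction.
\end{proof}

\section{Definitions and computations}\label{sec:defs}

Let $w(x)=(2\pi)^{-1/2}e^{-x^2/2}$. The Hermite functions $\varphi_m=(m!\,w)^{-1/2}(-\partial)^mw$ are orthonormal and satisfy
\begin{equation}\label{eq:three}
x\varphi_m=\sqrt{m+1}\,\varphi_{m+1}+\sqrt m\,\varphi_{m-1}.
\end{equation}
For distinct slices $a,b$ and $l\ge-m_{ab}$ put
\begin{equation}\label{eq:gamma}
\gamma^{ab}_l=\frac{q_{ab}^{\,l}\,(m_{ab}+l)!}{\sqrt{(n_a+l)!\,(n_b+l)!}},
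\qquad\text{so that}\qquad
\frac{\gamma^{ab}_l}{\gamma^{ab}_{l-1}}=\frac{q_{ab}\,(m_{ab}+l)}{\sqrt{(n_a+l)(n_b+l)}}
\end{equation}
for $l>-m_{ab}$. Let $P_a(x,y)=\sum_{m<n_a}\varphi_m(x)\varphi_m(y)$ and
\[
A_{ab}(x,y)=\sum_{l=-m_{ab}}^{-1}\frac{\varphi_{n_a+l}(x)\varphi_{n_b+l}(y)}{\gamma_l^{ab}},\qquad
B_{ab}(x,y)=\sum_{l=0}^\infty\gamma^{ab}_l\varphi_{n_a+l}(x)\varphi_{n_b+l}(y).
\]

If $t_a\ne t_b$, the coefficients of $B_{ab}$ decay geometrically. The series then converges in the Schwartz space and its sum is entire. If $t_a=t_b$ and $d=n_a-n_b\ge1$, it converges as a tempered distribution to the function
\begin{equation}\label{eq:equal}
\1_{x>y}\,e(x,y)-\int_y^\infty P_a(x,s)\,e(s,y)\,ds,
\qquad e(x,y)=\sqrt{\frac{w(x)}{w(y)}}\,\frac{(x-y)^{d-1}}{(d-1)!}.
\end{equation}
Indeed, $d$ integrations by parts give $\int_y^\infty\varphi_m(x)e(x,y)\,dx=\sqrt{(m-d)!/m!}\,\varphi_{m-d}(y)$ for $m\ge d$. For $d\ge2$ the function~\eqref{eq:equal} is in $L^2(\R^2)$, since $\sum_l(\gamma^{ab}_l)^2<\infty$. For $d=1$ it is bounded, since it differs by finitely many products of Hermite functions from the bounded function $\sqrt{w(x)/w(y)}\,\big(\1_{x>y}-\int_y^\infty w\big)$.

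After rescaling and conjugation, the result we start from reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{ANM}, \cite{FF}}]\label{thm:ANM}
On a space-like list of distinct slices the process is determinantal. The kernel has $K_{aa}=P_a$, and $K_{ab}=-B_{ab}$, $K_{ba}=A_{ba}$ when $a$ precedes $b$.
\end{theorem}

The processes $H(t)$ and $H(-t)$ have the same law, so the same kernel serves on every monotone set, listed with non-increasing levels and monotone times. In particular it serves on every pair.

\begin{lemma}\label{lem:H}
The Dyson Brownian minor process satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
Only rigidity needs proof, and we use Lemma~\ref{lem:criterion}. If $t_a\ne t_b$, then $B_{ab}$ has infinite rank while $A_{ab}$ has finite rank, so their ratio is not a product.

Let $t_a=t_b$ and $n_a>n_b$. The projection $P_a$ fixes $e(\cdot,y)$, so~\eqref{eq:equal} gives
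\[
B_-=-\int_y^\infty P_a(x,s)e(s,y)\,ds,\qquad B_+=\int_{-\infty}^yP_a(x,s)e(s,y)\,ds .
\]
These functions are entire. For fixed $x$, $B_-\to0$ as $y\to+\infty$ and $B_+\to0$ as $y\to-\infty$. Their difference $e(x,y)$ is unbounded in both directions. So $B_+$ and $B_-$ are both unbounded on $\R^2$, and neither is a multiple of the bounded function $A_{ab}$.
\end{proof}

We shall need one cumulant of the matrices themselves. The traces of $H_a$ and $H_c$ involve only diagonal entries, so Wick's formula gives
\begin{equation}\label{eq:wick}
\Cum\big(\Tr H_a,\Tr H_b^2,\Tr H_c\big)=2\,q_{ab}\,q_{bc}\min(n_a,n_b,n_c).
\end{equation}

\section{The kernel}\label{sec:kernel}

Let $a,b,c$ be distinct slices whose times are not all equal. In each product in~\eqref{eq:trans} and~\eqref{eq:cyc}, two of the factors have Hermite series converging in the Schwartz space, and their product is a Schwartz function on $\R^3$. The third factor is square integrable or bounded. We may therefore integrate term by term against polynomials. Write $f^a_{ij}=\int f\varphi_{n_a+i}\varphi_{n_a+j}$ and $m=\min(n_a,n_b,n_c)$.

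\subsection{Cyclic triples}\label{ss:cyc}
The number of particles on a slice is not random, so~\eqref{eq:cum} vanishes when $g=h=1$. With $\Gamma_l=\gamma_l^{ab}\gamma_l^{bc}\gamma_l^{ac}>0$, formula~\eqref{eq:cyc} would give
\[
\sum_{l=-m}^{-1}\Gamma_l^{-1}f^a_{ll}=\theta^2\sum_{l\ge0}\Gamma_lf^a_{ll}.
\]
Taking $f=1$ shows that $\theta^2>0$. For $f=x^2-2n_a$ we have $f^a_{ll}=2l+1$, which is negative on the left and positive on the right. This shows that $\theta^2<0$. So \eqref{eq:cyc} is impossible.

\subsection{Transitive triples}\label{ss:trans}
Under~\eqref{eq:trans} the cumulant~\eqref{eq:cum} equals
\begin{equation}\label{eq:sum}
\theta\sum_{i,j\ge0>l}\frac{\gamma_i^{ab}\gamma_j^{bc}}{\gamma_l^{ac}}f^a_{li}\,g^b_{ij}\,h^c_{jl}
-\theta^{-1}\sum_{l\ge0>i,j}\frac{\gamma_l^{ac}}{\gamma_i^{ab}\gamma_j^{bc}}f^a_{li}\,g^b_{ij}\,h^c_{jl},
\end{equation}
where the negative indices run over the ranges in the definition of $A$. We always take $h(z)=z$. By~\eqref{eq:three} this forces $(j,l)=(0,-1)$ in the first sum and $(j,l)=(-1,0)$ in the second, with $h^c_{jl}=\sqrt{n_c}$. Put
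\[
p=\theta\sqrt{n_an_c}\,\frac{\gamma_0^{ab}\gamma_0^{bc}}{\gamma_{-1}^{ac}},\qquad
p'=\theta^{-1}\sqrt{n_an_c}\,\frac{\gamma_0^{ac}}{\gamma_{-1}^{ab}\gamma_{-1}^{bc}}.
\]
For three choices of $f$ and $g$ we evaluate~\eqref{eq:sum} by~\eqref{eq:three} and~\eqref{eq:gamma}, and the true cumulant by~\eqref{eq:wick}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|c|c}
f&g&\text{value of \eqref{eq:sum}}&\text{true cumulant}\\\hline
x&1&p-p'&0\\
x&y^2&(2n_b+1)p-(2n_b-1)p'&2m\,q_{ab}q_{bc}\\
x^2&y&q_{ab}(m_{ab}+1)p-q_{ab}(m_{ab}-1)p'&2m\,q_{ab}q_{ac}
\end{array}
\]
In the first two rows only $i=j$ contributes. In the third row only $i=1$ contributes to the first sum and only $i=-2$ to the second. That last term is absent when $m_{ab}=1$, in agreement with the table. Comparing the columns gives
\begin{equation}\label{eq:pp}
p=p'=m\,q_{ab}q_{bc}=m\,q_{ac}.
\end{equation}
Thus $|t_a-t_b|+|t_b-t_c|=|t_a-t_c|$. Let $\bar n$ be the median of $n_a,n_b,n_c$. By~\eqref{eq:gamma},
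\[
pp'=q_{ab}q_{bc}q_{ac}\,\frac{m_{ab}m_{bc}m_{ac}}{n_b}=m^2q_{ab}q_{bc}q_{ac}\,\frac{\bar n}{n_b}.
\]
On the other hand \eqref{eq:pp} gives $pp'=m^2q_{ab}q_{bc}q_{ac}$. So $n_b=\bar n$, and $b$ is between $a$ and $c$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We saw (1)$\Rightarrow$(2) after Theorem~\ref{thm:ANM}, and (2)$\Rightarrow$(3) is trivial. Lemma~\ref{lem:H} and Sections~\ref{ss:cyc} and~\ref{ss:trans} verify the hypotheses of Lemma~\ref{lem:reduce}, which gives (3)$\Rightarrow$(1).
\end{proof}

\section{The correlation functions}\label{sec:formula}

In this section the slices are numbered $1,\dots,k$ as in Theorem~\ref{thm:formula}. Matrices on $\bigoplus_a\C^{n_a}$ are indexed by pairs $(a,r)$ with $r\le n_a$. Let $\mathcal V$ be the matrix with entries $\mathcal V_{ar,bs}=V_{ab}\delta_{rs}$.

\begin{lemma}\label{lem:dual}
For any complex matrices $Z_a$ of sizes $n_a\times n_a$,
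\[
\E\prod_a\det(Z_a-H_a)=\E\det\Big(\bigoplus_aZ_a+\ii\mathcal V\Big).
\]
\end{lemma}

\begin{proof}
Regard $\det$ as a polynomial in the entries of a general matrix on $\bigoplus_a\C^{n_a}$. By Wick's formula the two sides are the values of $e^{\mathcal L}\det$ and $e^{\mathcal L'}\det$ at $\bigoplus_aZ_a$, where
\[
\mathcal L=\frac12\sum_{a,b}q_{ab}\sum_{r,s\le m_{ab}}\partial_{ar,as}\,\partial_{bs,br},\qquad
\mathcal L'=-\frac12\sum_{a,b}q_{ab}\sum_{r,s\le m_{ab}}\partial_{ar,br}\,\partial_{bs,as}.
\]
A second derivative of $\det$ changes sign when its two column indices are exchanged. So $\mathcal L\det=\mathcal L'\det$. The two operators commute, hence $\mathcal L^j\det=\mathcal L'^j\det$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\chi_a(y)=\det(y-H_a)$, whose zeros $\lambda$ are almost surely simple. Let $\psi_a$ be uniform unit vectors in $\C^{n_a}$, independent of each other and of $H$. In an eigenbasis of $H_a$ the squared moduli of the coordinates of $\psi_a$ are uniform on the simplex. The Hermite--Genocchi formula for divided differences therefore gives
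\[
\sum_\lambda\frac{e^{u\lambda}}{\chi_a'(\lambda)}=\frac{u^{n_a-1}}{(n_a-1)!}\,\E_\psi\, e^{u\psi_a^*H_a\psi_a}.
\]
For $f_a\in C_c^\infty(\R)$, Fourier inversion applied to $f_a\chi_a'$ turns this into
\[
\Tr f_a(H_a)=\int_{\ii\R}\Big(\int f_a(x)\chi_a'(x)e^{-ux}dx\Big)\frac{u^{n_a-1}}{(n_a-1)!}\,\E_\psi\, e^{u\psi_a^*H_a\psi_a}\,\frac{du}{2\pi\ii}.
\]
The inner integral is at most $C_r(1+\|H_a\|)^{n_a}(1+|u|)^{-r}$ for every $r$. So we may multiply over $a$ and take the expectation under the integrals. The measure defined by $\E\prod_a\Tr f_a(H_a)$ agrees with the correlation measure on the open set where the $k$ points are distinct. This proves~\eqref{eq:rho} in the sense of distributions, with $\mathcal F$ replaced by
\[
\widetilde{\mathcal F}(y,u)=\E\Big[e^{\sum_bu_b\psi_b^*H_b\psi_b}\prod_a\chi_a(y_a)\Big].
\]

We now show that $\widetilde{\mathcal F}=\mathcal F$. Extend each $\psi_b$ by zeros and let $\psi_b^{(a)}$ consist of its first $n_a$ coordinates. Writing $\psi_b$ as a normalised Gaussian vector shows that we may take
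\[
(Q_j)_{bb'}=\sum_{n_{j+1}<r\le n_j}\overline{\psi_b(r)}\,\psi_{b'}(r),\qquad Q_{bb'}=\psi_b^*\psi_{b'} .
\]
Fix the $\psi_b$. The exponential in $\widetilde{\mathcal F}$ has mean $\exp(\frac12\sum q_{ab}|Q_{ab}|^2u_au_b)$. Tilting by it shifts $H_a$ by $\sum_bq_{ab}u_b\psi_b^{(a)}\psi_b^{(a)*}$. This is the usual Gaussian shift for real $u$, and it extends analytically to all $u$. The direct sum of the shifts is $\Psi U\Psi^*$, where $\Psi$ has $k^2$ columns and $\Psi_{ar,(a',b)}=\delta_{aa'}\psi_b(r)$. By Lemma~\ref{lem:dual},
\[
\widetilde{\mathcal F}(y,u)=\E\Big[e^{\frac12\sum q_{ab}|Q_{ab}|^2u_au_b}\det(\mathcal Y-\Psi U\Psi^*)\Big],
\qquad\mathcal Y=\bigoplus_ay_a\1+\ii\mathcal V .
\]
Group the indices $(a,r)$ according to $r$. Then $\mathcal Y$ is block diagonal, with a block $Y_j$ for each $r\in(n_{j+1},n_j]$. Hence
\[
\det\mathcal Y=\prod_j(\det Y_j)^{d_j},\qquad\Psi^*\mathcal Y^{-1}\Psi=\sum_jY_j^{-1}\otimes Q_j .
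\]
Since $\det(\mathcal Y-\Psi U\Psi^*)=\det\mathcal Y\,\det(\1-U\Psi^*\mathcal Y^{-1}\Psi)$, we obtain~\eqref{eq:F}, together with the polynomiality claimed after it.

If the times are distinct, then $[q_{ab}]\ge\delta\1$ for some $\delta>0$. The matrix $[|Q_{ab}|^2]$ is positive semidefinite with unit diagonal, so Schur's product theorem gives $[q_{ab}|Q_{ab}|^2]\ge\delta\1$. The integrand of~\eqref{eq:rho} is then bounded by a polynomial times $e^{-\delta|u|^2/2}$.
\end{proof}

\section{Asymptotics}\label{sec:bulk}

Let $D$ be the diagonal matrix of the points $x_j^N$ of $\Xi^N(0,0)$, numbered increasingly with $x_0^N<0<x_1^N$. Put $f^N(z)=\prod_j(1-z/x_j^N)$. By \cite[Theorem~1.6]{CHNNR}, $f^N\to\zeta$ in law, for locally uniform convergence on $\C$. By Skorokhod's theorem we may assume that the convergence is almost sure, with $W$ and $G$ independent of all these functions. Then $x_j^N\to x_j$ for each $j$, by Hurwitz's theorem. We write $f^N_I(z)=f^N(z)/\prod_{j\in I}(z-x_j^N)$, and $\zeta_I$ likewise.

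\subsection{A bordered determinant}
Restrict $W$ and $G$ to the indices of $D$, keep only the first $n$ columns of $G$, and set
\begin{equation}\label{eq:border}
\zeta_n^N(z,t)=\frac1{\det(-D)}\det\begin{pmatrix}z-D-W(t)&G\\-G^*&0\end{pmatrix}.
\end{equation}
The bordered determinant is $\det(G^*G)$ times the characteristic polynomial of the compression of $D+W(t)$ to the orthogonal complement of the columns of $G$.

For $t\ge0$ put
\[
\tau_N=N(e^{t/N}-1),\qquad z_N=e^{t/2N}(z+2\alpha N)-2\alpha N,
\]
so that $\tau_N\to t$ and $z_N\to z+\alpha t$. As processes in $t\ge0$,
\[
\sqrt NH^{(N)}(t/2N)\overset{d}{=}e^{-t/2N}\big(\sqrt NH^{(N)}(0)+W(\tau_N)\big).
\]
Pass to an eigenbasis of $H^{(N)}(0)$, chosen Haar distributed and independent of $D$. In this basis $W$ is still a Brownian motion, independent of the basis and of $D$. The spans of the last $n$ coordinate vectors, $n=0,1,\dots$, become a uniformly random flag, which has the law of the flag spanned by the columns of $G$. Consequently the monic polynomials $\chi_{n,t}$ with zero sets $\Xi^N(-n,t)$ may be realised, jointly in $n,t\ge0$, as
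\begin{equation}\label{eq:chi}
\chi_{n,t}(z)=\frac{\det(-D)}{\det(G^*G)}\,e^{-t(N-n)/2N}\,\zeta_n^N(z_N,\tau_N).
\end{equation}

\begin{lemma}\label{lem:expand}
We have
\begin{equation}\label{eq:expand}
\zeta_n^N(z,t)=\sum_{I}\sum_{L\subset\{1,\dots,n\}}\mathcal D_{I,L}(t)\,\partial_z^{\,n-|L|}e^{-t\partial_z^2/2}f^N_I(z).
\end{equation}
For fixed $t$ the variables $\mathcal D_{I,L}(t)$ are orthogonal. For $t\le t_*$, where $t_*\ge1$,
\[
\E|\mathcal D_{I,L}(t)|^2\le(|I|+|L|)!\;t_*^{|I|+|L|}\le C_{n,t_*}\,|I|!\,(2t_*)^{|I|}.
\]
\end{lemma}

\begin{proof}
Expand~\eqref{eq:border} over permutations. Split the factor of each fixed point $j$ into $z-x_j^N$ and $-W_{jj}$. Split the factor of each $2$-cycle into its mean and its centred part. Let $I\sqcup L$ be the set of indices occurring in the random factors. For given $I$ and $L$ those factors sum to $\mathcal D_{I,L}$.

The other indices carry a partial matching. Each of the $n-|L|$ remaining border indices must be matched to an index of $D$, with weight $1$. Two indices of $D$ may be matched, with weight $-t$. An unmatched index $j$ has weight $z-x^N_j$. The sum over these matchings is $\partial^{n-|L|}e^{-t\partial^2/2}\prod_{j\notin I}(z-x_j^N)$, which proves~\eqref{eq:expand}.

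In a term of $\mathcal D_{I,L}$, each independent off-diagonal entry $\xi$, of variance $v$, occurs through one of $1$, $\xi$, $\bar\xi$, $|\xi|^2-v$. These are orthogonal, with squared norms $1,v,v,v^2$. A diagonal entry occurs through $1$ or $\xi$. These factors determine $I$, $L$ and the permutation. So all the terms are orthogonal, and each has squared norm at most $t_*^{|I|+|L|}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Almost surely, $\sup_N\sum_{|j|>m}(x^N_j)^{-2}\to0$ as $m\to\infty$. Moreover, for all $\Lambda,\varepsilon>0$ there is a $C$, independent of $N$, $j$ and $z\in\C$, such that
\begin{equation}\label{eq:tail}
\sum_{I\ni j}|I|!\,\Lambda^{|I|}\,|f^N_I(z)|^2\le C\,(x_j^N)^{-2}\,e^{\varepsilon|z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_j(x_j^N)^{-2}=-(\log f^N)''(0)\to-(\log\zeta)''(0)=\sum_jx_j^{-2}$. The individual terms converge too, so the first claim follows.

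Write $f^N(z)=e^{\beta_Nz}\prod_j(1-z/x^N_j)e^{z/x^N_j}$, where $\beta_N=(f^N)'(0)$ is bounded. Use $|(1-s)e^s|\le e^{|s|^2/2}$ on the factors with $|j|$ large. This gives
\begin{equation}\label{eq:growth}
|f^N(z)|\le C_\varepsilon e^{\varepsilon|z|^2}\qquad\text{for every }\varepsilon>0,
\end{equation}
uniformly in $N$. Put $f=f^N_{\{j\}}$. By the maximum principle $|f(z)|\le\max_{|s-z|\le2}|f^N(s)|$. Since $x_j^Nf=zf-f^N$, the function $x_j^Nf$ also satisfies~\eqref{eq:growth}, uniformly in $N$ and $j$.

The zeros of $f$ are real. So for $z=x+\ii y$ and $s\ge0$, expanding the product $\prod_{i\ne j}(|z-x^N_i|^2+s)$ gives
\[
\sum_{I\not\ni j}s^{|I|}\,|f^N_{I\cup\{j\}}(z)|^2=\big|f\big(x+\ii\sqrt{y^2+s}\big)\big|^2\le C_\varepsilon(x_j^N)^{-2}e^{2\varepsilon(|z|^2+s)} .
\]
Put $s=2\Lambda r$ and integrate against $e^{-r}dr$ on $(0,\infty)$, with $\varepsilon$ small. This replaces $s^{|I|}$ by $|I|!\,(2\Lambda)^{|I|}$, which is at least $(|I|+1)!\,\Lambda^{|I|}$. We obtain~\eqref{eq:tail}.
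\end{proof}

\begin{proposition}\label{prop:L2}
Condition on $\zeta$ and the $f^N$. The series~\eqref{eq:series} converges in mean square, locally uniformly in $z$. If $0\le t_N\to t$, then $\zeta_n^N(\cdot,t_N)\to\zeta_n(\cdot,t)$ in the same sense.
\end{proposition}

\begin{proof}
Choose $t_*\ge1$ bounding the $t_N$, and take $\Lambda=2t_*$. The estimate~\eqref{eq:tail} bounds the norm of an entire function with values in a weighted $\ell^2$ space. Take $\varepsilon$ small, apply Minkowski's inequality to the Gaussian average $e^{-t\partial^2/2}$, and apply Cauchy's estimates to the derivatives. By Lemma~\ref{lem:expand}, the part of~\eqref{eq:expand} with $I\not\subset[-m,m]$ has second moment at most $C\sum_{|j|>m}(x_j^N)^{-2}$. This holds uniformly for $t\le t_*$ and $z$ in a compact set, and the bound is small uniformly in $N$ when $m$ is large.

By Fatou's lemma \eqref{eq:tail} holds for $\zeta$, so the same bound applies to~\eqref{eq:series}. The square modulus of an analytic function is subharmonic, so in both bounds a supremum over a compact set may be put inside the expectation.

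Finitely many terms remain. In each of them $f_I^N\to\zeta_I$ locally uniformly, with a uniform bound of the form~\eqref{eq:growth}. Since $\mathcal D_{I,L}(t)$ is continuous in mean square, these terms converge by dominated convergence.
\end{proof}

To pass to the zeros we must know that the limit does not vanish identically.

\begin{lemma}\label{lem:nonzero}
For fixed $n,t\ge0$, almost surely $\zeta_n(\cdot,t)\not\equiv0$.
\end{lemma}

\begin{proof}
We have $\zeta_n^N(\ii,0)=f^N(\ii)\det(G^*(\ii-D)^{-1}G)$ and $|f^N(\ii)|\ge1$. For Hermitian $X$ and $Y>0$ one has $|\det(X-\ii Y)|\ge\det Y$. Therefore, for large $N$,
\[
|\zeta^N_n(\ii,0)|\ge\det\big(G^*(1+D^2)^{-1}G\big)\ge\big|\det[G_{jl}]_{j,l=1}^n\big|^2\prod_{j=1}^n\frac1{1+(x_j^N)^2}.
\]
So $\zeta_n(\ii,0)\ne0$ almost surely. By~\eqref{eq:chi} and Proposition~\ref{prop:L2},
\[
\frac{\chi_{n,t}(\ii)}{\chi_{n,0}(\ii)}\longrightarrow e^{-t/2}\,\frac{\zeta_n(\ii+\alpha t,t)}{\zeta_n(\ii,0)}
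\]
in probability. Since $H$ is reversible, the left side has the same law as its reciprocal. The reciprocals are thus tight, and the limit is almost surely non-zero.
\end{proof}

\subsection{Convergence of the process}
The one-point function of $\Xi^N(n,t)$ converges locally uniformly to $\kappa/\pi$, by the classical bulk limit of the GUE. On a single slice $\rho_k\le\prod\rho_1$ by Hadamard's inequality. So the number of points of $\Xi^N(n,t)$ in a bounded interval has all its moments bounded, uniformly in $N$ and $t$.

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Combine~\eqref{eq:chi}, Proposition~\ref{prop:L2}, Lemma~\ref{lem:nonzero} and Hurwitz's theorem. They show that finitely many $\Xi^N(-n,t_N)$, with $n\ge0$ and $0\le t_N\to t$, converge jointly in law to the zero sets of $\zeta_n(\cdot+\alpha t,t)$.

The process $\Xi^N$ is stationary in $t$. Also $\Xi^N(n,t)$ is the image of $\Xi^{N+m}(n-m,(1+m/N)t)$ under an affine map, independent of $n$ and $t$, which tends to $x\mapsto x+\alpha m$. This gives convergence of all finite-dimensional distributions, and the stated invariances. The moment bounds give convergence of the correlation measures.

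For tightness take $g\in C_c^\infty(\R)$ and let $F(t)$ be the sum of $g$ over $\Xi^N(n,t)$. This is a smooth function of a stationary reversible diffusion. Apply It\^o's formula on $[s,t]$ forwards and backwards and subtract, as in~\cite{LZ}. The drifts cancel, so $2(F(t)-F(s))$ is the difference of two martingale increments. Each has quadratic variation $\int_s^t\sum_{x\in\Xi^N(n,r)}g'(x)^2\,dr$. The Burkholder inequality and the moment bounds give
\[
\E|F(t)-F(s)|^4\le C_g|t-s|^2 .
\]
By Kolmogorov's criterion $F$ is tight in $C(\R)$ for every such $g$. Hence $\Xi^N(n,\cdot)$ is tight in $C(\R,\Conf)$ for every $n$.
\end{proof}

\section{The bead kernel}\label{sec:bead}

Slices now belong to $\Z\times\R$. We reuse the letters $P$, $A$, $B$, $\gamma$ for the limits of the objects of Section~\ref{sec:defs}. With $\pm$ the sign of $n_a-n_b$, put
\begin{gather*}
\gamma^{ab}(\xi)=e^{-|t_a-t_b|\xi^2/2}(\alpha\pm\ii\xi)^{-|n_a-n_b|},\qquad P_a(x,y)=\frac{\sin\kappa(x-y)}{\pi(x-y)},\\
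A_{ab}(x,y)=\int_{|\xi|<\kappa}\frac{e^{-\ii\xi(x-y)}}{\gamma^{ab}(\xi)}\,\frac{d\xi}{2\pi},\qquad
B_{ab}(x,y)=\int_{|\xi|>\kappa}\gamma^{ab}(\xi)\,e^{\ii\xi(x-y)}\,\frac{d\xi}{2\pi}.
\end{gather*}
For $a\ne b$ these kernels are real, square integrable functions of $x-y$. The next lemma is a version of \cite[Theorem~1.3]{ANM}. We include a proof because we need exactly this form.

\begin{lemma}\label{lem:limitkernel}
On a monotone set, $\Xi$ is determinantal with the kernel built from these $P$, $A$, $B$ as in Theorem~\ref{thm:ANM}.
\end{lemma}

\begin{proof}
Rescale $L^2(\R)$ unitarily to the bulk variable. The lowering operator $\partial+x/2$ becomes $\sqrt NL_N$, where $L_N=\partial+\alpha+x/2N$. The operator
\[
\mathcal N_N=L_N^*L_N=-\partial^2+(\alpha+x/2N)^2-1/2N
\]
has eigenvalue $m/N$ on $\varphi_m$. It converges to $\alpha^2-\partial^2$ on the core $C_c^\infty$, hence in the strong resolvent sense.

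Let $d=n_a-n_b\ge0$, $\tau=|t_a-t_b|$ and $s_N=1+n_b/N$. Multiply the operators $B_{ab}$ and $A_{ab}$ of Section~\ref{sec:defs} by $N^{d/2}$ and $N^{-d/2}$. Each then has the form $O_N=(L_N^*)^dg_N(\mathcal N_N)$, where, respectively,
\[
g_N(s)=\frac{\1_{s\ge s_N}\,e^{-\tau(s-s_N)/2}}{\prod_{j=1}^d(s+j/N)},\qquad g_N(s)=\1_{s<s_N}\,e^{\tau(s-s_N)/2}.
\]
The $g_N$ are uniformly bounded and converge uniformly away from $s=1$, which is not an eigenvalue of $\alpha^2-\partial^2$. So $g_N(\mathcal N_N)$ converges strongly, and the matrix elements of $O_N$ between test functions converge. Computing Fourier symbols, the limits are $e^{\tau\kappa^2/2}B_{ab}$ and $e^{-\tau\kappa^2/2}A_{ab}$. All these scalar factors amount to a conjugation, because $d$ and $\tau$ are additive along a monotone list.

Next we improve the mode of convergence. The operator $O_N$ maps $\varphi_m$ to $O((1+m/N)^{-1/2})$ times $\varphi_{m+d}$. Put $J=1-\partial^2$, so that $J\le2(1+\mathcal N_N)$. By the L\"owner--Heinz inequality, $J^{1/8}O_NJ^{3/8}$ is bounded uniformly in $N$. If $\1_E$ is the indicator of a bounded interval, then $\1_EJ^{-1/8}$ is compact and $J^{-3/8}\1_E$ is Hilbert--Schmidt. So the operators $\1_EO_N\1_E$ form a precompact set in the Hilbert--Schmidt norm, and the kernels converge in $L^2_{\mathrm{loc}}(\R^2)$.

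The diagonal blocks converge locally uniformly to the sine kernel. Hence every cyclic product in the determinants converges in $L^1_{\mathrm{loc}}$. The lemma follows from the convergence of the correlation measures.
\end{proof}

\begin{lemma}\label{lem:H2}
The process $\Xi$ satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
Regard $A=A_{ab}$, $B=B_{ab}$ and $P=P_a$ as functions of $s=x-y$, and use Lemma~\ref{lem:criterion}.

Let $t_a\ne t_b$, so that $B$ is entire and bounded on $\R$. If the meromorphic function $B/A$ of $x-y$ is a product, then $B=Ce^{\lambda s}A$ with $C\ne0$ and $\lambda$ real. Integration by parts gives $A(s)=C's^{-1}\sin(\kappa s+\omega)+O(s^{-2})$ as $s\to\pm\infty$, with $C'\ne0$. So $\lambda=0$. This is impossible, since the Fourier transforms of $A$ and $B$ are carried by disjoint sets.

Let $t_a=t_b$ and $d=n_a-n_b\ge1$. Then $(\alpha+\partial)^dB=\delta-P$. So on the two half-lines $B$ coincides with two different entire functions $B_\pm$, each solving $(\alpha+\partial)^dB_\pm=-P$. The Fourier transform of $(\alpha+\partial)^dA$ is $(\alpha^2+\xi^2)^d\1_{|\xi|<\kappa}$, which is not proportional to that of $P$. Hence neither of $B_\pm$ is a multiple of $A$.
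\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulkclass}]
By Lemmas~\ref{lem:limitkernel} and~\ref{lem:H2}, it remains to check the condition on triples in Lemma~\ref{lem:reduce}. Let $a,b,c$ be distinct slices whose times are not all equal, and suppose that \eqref{eq:trans} or \eqref{eq:cyc} holds.

In place of the conservation of the number of particles we use the rigidity of the sine process, as in Ghosh~\cite{Gh}. Let $g_r(y)=(1-\log^+|y|/\log r)_+$. In logarithmic coordinates one finds
\[
\operatorname{Var}X_b(g_r)\le\frac1{2\pi^2}\iint\frac{(g_r(x)-g_r(y))^2}{(x-y)^2}\,dx\,dy=O(1/\log r).
\]
So for $f,h\in C_c(\R)$ the cumulant of $X_a(f)$, $X_b(g_r)$, $X_c(h)$ tends to zero as $r\to\infty$. The kernels are square integrable functions of the differences, so dominated convergence applies in~\eqref{eq:cum}. We obtain
\begin{equation}\label{eq:sumrule}
\int T_{abc}(x,y,z)\,dy=0 .
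\end{equation}
Write $\Gamma=\gamma^{ab}\gamma^{bc}$, $\gamma=\gamma^{ac}$ and $\tau=|t_a-t_c|$. We take the Fourier transform of~\eqref{eq:sumrule} in $x-z$, at a frequency $p>2\kappa$.

\emph{Cyclic triples.} Formula~\eqref{eq:cyc} is symmetric in the three slices, so we may assume $\tau>0$. Then also $\tau'=|t_a-t_b|+|t_b-t_c|>0$. The term with three factors $A$ has no frequencies beyond $2\kappa$, so
\[
\int_{|\xi|>\kappa,\ |p-\xi|>\kappa}\Gamma(\xi)\gamma(p-\xi)\,d\xi=0 .
\]
The integrand is a Gaussian of fixed width centred at $\tau p/(\tau+\tau')$, times a rational function. The rational function is bounded by $1$ on the domain. Within distance $\sqrt p$ of the centre it is asymptotic to a non-zero constant times a power of $p$. So the integral is non-zero for large $p$, a contradiction.

\emph{Transitive triples.} Here we get
\begin{equation}\label{eq:fourier}
\theta^2\int_{-\kappa}^\kappa\frac{\Gamma(p+\xi)}{\gamma(\xi)}\,d\xi=\int_{-\kappa}^\kappa\frac{\gamma(p+\xi)}{\Gamma(\xi)}\,d\xi .
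\end{equation}
Let $\sigma$ be the distance from $t_b$ to the interval with endpoints $t_a,t_c$, and let $\mu$ be the corresponding distance for the levels. Then $\Gamma/\gamma=e^{-\sigma\xi^2}(\alpha^2+\xi^2)^{-\mu}$. Suppose that $b$ is not between $a$ and $c$, so that $\Gamma/\gamma\to0$ at infinity.

If $\tau>0$, the right side of~\eqref{eq:fourier} is asymptotic to $\gamma(p-\kappa)/(\tau p\,\Gamma(-\kappa))$ as $p\to\infty$. The left side is $o(|\gamma(p-\kappa)|/p)$, a contradiction.

If $\tau=0$, then $\sigma>0$ and the left side decays faster than any power of $p$. Now $\gamma(\xi)=(\alpha\pm\ii\xi)^{-d}$ with $d\ge1$, so the right side is a convergent series in $1/p$. Its coefficients are non-zero multiples of $\int_{-\kappa}^\kappa(\alpha\pm\ii\xi)^j\,\Gamma(\xi)^{-1}d\xi$, $j\ge0$, and they must all vanish. Then the non-zero continuous function $1/\Gamma$ is orthogonal to all polynomials on $[-\kappa,\kappa]$, which is impossible. Hence $b$ is between $a$ and $c$.
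\end{proof}

\end{document}
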